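\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}

\title{Simple Proofs of Optimal Sketching Bounds for\\ Residual Error Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of estimating the rank-$k$ residual $\|A-A_k\|_F$ up to a factor
$1\pm\eps$ from a bilinear sketch $SAT$. Li, Lin and Woodruff (ICLR 2024) showed that the optimal
sketch size is $\Theta(k^2/\eps^4)$. We give a short proof of both directions from textbook
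probability. The upper bound comes from a dimension count, which shows that every oblivious
subspace embedding for dimension $k+1$ preserves all rank-$k$ projection costs with the same $\eps$.
It needs neither a head--tail decomposition nor approximate matrix multiplication. The lower bound
comes from shrinking a Gaussian matrix along one random direction and evaluating a one-dimensional
integral. It applies to arbitrary recovery procedures, and it is tight for all $\eps\in(0,1)$ and
all matrix dimensions.
\end{abstract}

\section{Introduction}

A low-rank approximation of an $n\times d$ matrix $A$ is useful only when $A$ is close to its best
rank-$k$ approximation $A_k$. Before paying for one, we would therefore like to know the
\emph{residual error} $\|A-A_k\|_F$. Andoni and Nguyen~\cite{AN13} showed that a $(1\pm\eps)$-estimate
can be read from a sketch $SAT$ with roughly $k^2/\eps^6$ entries, where $S$ and $T$ are drawn
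without looking at $A$. The main theorem of Li, Lin and Woodruff~\cite[Theorems 3.1 and 3.7]{LLW24}
determines the optimal size: each side of $SAT$ must have length $\Omega(k/\eps^2)$, and length
$O(k/\eps^2)$ is attained by a sketch computable in input-sparsity time.

Both halves of their proof rest on substantial earlier results. First, the upper bound invokes the
theorem of Cohen et al.~\cite{CEM15} that random projections preserve projection costs. The simplest
proofs of that theorem that we know~\cite{CYD19,MM20} split $A$ into a head $A_k$ and a tail $A-A_k$,
and bound a head term, a tail term and a cross term. In~\cite[Theorem 2]{MM20} this takes four
guarantees: a subspace embedding, two approximate matrix products, and preservation of a Frobenius
norm. These must then be verified for each family of sketches. Is a subspace embedding alone enough?

Second, the lower bound adds part of the singular value decomposition of one Gaussian matrix to
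another Gaussian matrix. It compares this instance with the spiked model of Li and
Woodruff~\cite[Theorem 4]{LW16}, deduces a bound for general linear sketches, and then specializes
to bilinear ones. The dependence among the singular vectors makes the comparison
delicate.\footnote{The proof of \cite[Lemma 3.2]{LLW24} conditions on the sum $B$ of all terms of
the decomposition but the last, and treats the last right singular vector $v$ as independent of $B$.
Since $v$ spans the kernel of $B$, this step appears to need repair. Our proof has no such step.}

\subsection{Our Contributions}

We prove the $\Theta(k^2/\eps^4)$ theorem in full, including the running time, without using any of
the results above. The results of~\cite{LLW24} on vector norms are separate and are not treated here.

For the upper bound we keep the sketch of~\cite{LLW24} and replace its analysis. The idea is that a
random subspace of dimension $k+1$ meets any given subspace of codimension $k$ in a uniformly random
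line. One random subspace can therefore test every rank-$k$ projection, and it suffices for the
sketch to embed its image under $A$ (Lemma~\ref{lem:main}). To our knowledge this argument is new.
The closest result we know is that of Cohen, Nelson and Woodruff~\cite{CNW16}, who derive approximate
matrix multiplication from moment bounds for subspace embeddings. We need no moment bounds on the
sketch. Testing a quadratic inequality on a Gaussian vector is familiar from the rounding of
semidefinite programs, and we borrow a lemma from that area~\cite{HLNZ08}.

For the lower bound we take a Gaussian matrix with $k+1$ columns and shrink it in one random
direction. The drop in the residual is immediate, and a sketch with $s$ rows reveals no more than
$s$ samples from a Gaussian distribution whose covariance is a rank-one perturbation of the identity.
We finish with the second moment calculation that is standard for this testing problem, see,
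e.g.,~\cite{BR13,CMW15}, and we give it in full. The outcome is $s=\Omega(\min\{n,k/\eps^2\})$,
with no assumption that $n$ is large or $\eps$ is small. A few more lines recover the bound for
general linear sketches that~\cite{LLW24} use as an intermediate step.

\section{Preliminaries}

\noindent\textbf{Notation.} Throughout, $1\le k<\min\{n,d\}$, $r=k+1$ and $\eps,\delta\in(0,1)$. We
write $\|\cdot\|$ for the Euclidean and operator norms, and $a=(1\pm\eps)b$ for $|a-b|\le\eps b$. Let
\begin{equation}\label{eqn:tau}
\tau(A)=\|A-A_k\|_F^2=\sum_{i>k}\sigma_i(A)^2=\min_P\|A(I-P)\|_F^2,
\end{equation}
where $P$ ranges over the orthogonal projections of rank at most $k$. Note that
$\tau(A)=\tau(A^\top)$.

\medskip
\noindent\textbf{Subspace Embeddings.} A matrix $S$ \emph{$\eps$-embeds} a subspace if
$\|Sx\|^2=(1\pm\eps)\|x\|^2$ for all $x$ in it. A random matrix is an
\emph{$(\eps,\delta)$-oblivious subspace embedding} (OSE) if it $\eps$-embeds each fixed subspace of
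dimension at most $r$ with probability at least $1-\delta$.

\medskip
\noindent\textbf{Count-Sketch.} The $i$-th column of an $m\times n$ \textsc{CountSketch} is
$\xi_ie_{h(i)}$, where the signs $\xi_i\in\{\pm1\}$ and the rows $h(i)\in[m]$ are uniform and
independent.

\medskip
We need two known facts. We include their short proofs so that the whole argument is in view.

\begin{lemma}[see \cite{W14}; for (b), \cite{CW13,MM13,NN13}]\label{lem:ose}
An $m\times n$ random matrix $S$ is an $(\eps,\delta)$-OSE if either
(a) its entries are i.i.d.\ $N(0,1/m)$ and $m\ge32\eps^{-2}(r\ln9+\ln(2/\delta))$, or
(b) it is a \textsc{CountSketch} and $m\ge2r^2/(\eps^2\delta)$.
\end{lemma}

\begin{proof}
Let the columns of $U$ be an orthonormal basis of the subspace, and let
$\Delta=U^\top S^\top SU-I$. We need $\|\Delta\|\le\eps$.

(a) The unit sphere has a $1/4$-net of at most $9^r$ points $x$, and
$\|\Delta\|\le2\max_x|x^\top\Delta x|$ over this net~\cite[Lemmas 5.2 and 5.4]{V12}. Each
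$x^\top\Delta x$ is distributed as $\chi_m^2/m-1$, so it exceeds $\eps/2$ in absolute value with
probability at most $2e^{-m\eps^2/32}$~\cite[Example 2.11]{W19}. Take a union bound.

(b) If $u_i^\top$ are the rows of $U$, then
$\Delta=\sum_{i<j}\xi_i\xi_j\mathbf 1_{h(i)=h(j)}(u_iu_j^\top+u_ju_i^\top)$. The terms are
uncorrelated, so $\E\|\Delta\|_F^2\le\frac4m\sum_{i<j}\|u_i\|^2\|u_j\|^2\le2r^2/m$. Apply Markov's
inequality.
\end{proof}

\begin{lemma}[{cf.\ \cite[Section 3.1]{HLNZ08}}]\label{lem:quadratic}
If $q$ is a quadratic form and $x$ is a centered Gaussian vector, then
$\Pr[q(x)\ge\E q(x)]\ge1/60$.
\end{lemma}

\begin{proof}
By diagonalization, $q(x)-\E q(x)$ is distributed as $X=\sum_i\lambda_i(g_i^2-1)$ with i.i.d.\
$g_i\sim N(0,1)$. The case $X=0$ is trivial, so scale to $\E X^2=2\sum_i\lambda_i^2=1$. Then
$\E X^4=3+48\sum_i\lambda_i^4\le15$. H\"older's inequality, $\E X=0$ and Cauchy--Schwarz give in turn
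\[
1=(\E X^2)^3\le\E X^4\cdot(\E|X|)^2\le60\,(\E[X\mathbf 1_{X>0}])^2\le60\Pr[X>0].\qedhere
\]
\end{proof}

\section{Low-Rank Residual Error Estimation}

\paragraph{Lower Bound.} We begin by showing that neither side of the sketch can be short, whatever
the recovery procedure.

\begin{theorem}\label{thm:lower}
Let $S\in\R^{s\times n}$ and $T\in\R^{d\times t}$ be random, and let $\mathcal A$ be a possibly
randomized algorithm. If for each $A\in\R^{n\times d}$ we have
$\mathcal A(S,T,SAT)=(1\pm\eps)\|A-A_k\|_F$ with probability at least $2/3$, then
\[
s\ge\tfrac1{6400}\min\{n,k/\eps^2\}\qquad\text{and}\qquad t\ge\tfrac1{6400}\min\{d,k/\eps^2\}.
\]
\end{theorem}

Let $v$ be a uniformly random unit vector in $\R^r$. For a parameter $\theta\in(0,1)$, put
$D_v=(I-\theta vv^\top)^{1/2}$. The two hard inputs are
\begin{equation}\label{eqn:hard}
\begin{bmatrix}G&\mathbf 0\end{bmatrix}\qquad\text{and}\qquad
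\begin{bmatrix}GD_v&\mathbf 0\end{bmatrix},
\end{equation}
where $G\in\R^{n\times r}$ has i.i.d.\ $N(0,1/n)$ entries and is independent of $v$. We first show
that a few Gaussian rows do not reveal whether $D_v$ was applied.

\begin{lemma}\label{lem:tv}
Let $H\in\R^{s\times r}$ have i.i.d.\ $N(0,1)$ entries, independent of $v$. If $s\theta^2\le k/4$,
then $d_{TV}(H,HD_v)<0.3$.
\end{lemma}

\begin{proof}
For $0\preceq M\prec I$, let $\ell_M$ be the density of $N(0,I-M)$ relative to $N(0,I)$. With
$\Sigma=I-M$ and $\Sigma'=I-M'$, the Gaussian integral formula gives
\begin{equation}\label{eqn:det}
\E_{g\sim N(0,I)}\,\ell_M(g)\ell_{M'}(g)
=\det\!\big(\Sigma(\Sigma^{-1}+\Sigma'^{-1}-I)\Sigma'\big)^{-1/2}=\det(I-MM')^{-1/2}.
\end{equation}
The density of $HD_v$ relative to $H$, at a matrix with rows $h_1,\dots,h_s$, is
$f=\E_v\prod_i\ell_{\theta vv^\top}(h_i)$. Let $w$ be an independent copy of $v$ and let
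$\rho=\langle v,w\rangle$. By~\eqref{eqn:det} and Bernoulli's inequality,
\[
\E f(H)^2=\E(1-\theta^2\rho^2)^{-s/2}\le\E(1-\rho^2)^{-s\theta^2/2}.
\]
The variable $1-\rho^2$ has the Beta density, proportional to $u^{k/2-1}(1-u)^{-1/2}$. For $\alpha>0$ let
\[
J(\alpha)=\int_0^1u^{\alpha/2-1}(1-u)^{-1/2}\,du=\frac2\alpha\int_0^1(1-z^{2/\alpha})^{-1/2}\,dz .
\]
The last integral increases with $\alpha$, and so
\begin{equation}\label{eqn:beta}
\E(1-\rho^2)^{-\beta/2}=\frac{J(k-\beta)}{J(k)}\le\frac{k}{k-\beta}\qquad\text{for }0\le\beta<k.
\end{equation}
Hence $\E f(H)^2\le4/3$, and $d_{TV}(H,HD_v)=\frac12\E|f(H)-1|\le\frac12\sqrt{1/3}<0.3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By transposition it suffices to bound $s$. Let $\eta=18\sqrt{k/n}$. There are numbers $0<a<b$ with
$1-a/b\le2\eta$ such that, with probability at least $0.99$,
\begin{equation}\label{eqn:event}
a\le\|Gx\|^2\le b\qquad\text{for all unit vectors }x\in\R^r.
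\end{equation}
Indeed, if $\eta<1$, Lemma~\ref{lem:ose}(a) lets us take $a=1-\eta$ and $b=1+\eta$. If $\eta\ge1$, any
small enough $a$ and large enough $b$ will do, since $G$ has rank $r$ almost surely. Choose
\[
\theta=1-(1-\eps)^4a/b\le4\eps+2\eta\le40\max\{\eps,\sqrt{k/n}\}.
\]

The residual of a matrix with $k+1$ columns is its least singular value. So on the
event~\eqref{eqn:event}, the first input in~\eqref{eqn:hard} has residual at least $\sqrt a$, and the
second has residual at most $\|GD_vv\|\le\sqrt{(1-\theta)b}=(1-\eps)^2\sqrt a$. A correct estimate is
thus at least $(1-\eps)\sqrt a$ on the first input, and less than this on the second. The two
distributions of the output of $\mathcal A$ therefore have total variation distance at least
$1/3-0.02>0.3$.

On the other hand, given $S$ and $T$, the matrix $SG$ is distributed as $RH$, where
$R=(SS^\top/n)^{1/2}$. Hence the two outputs are distributed as
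$\mathcal A(S,T,[\,RY\ \ \mathbf 0\,]T)$ with $Y=H$ and $Y=HD_v$ respectively, where $Y$ is
independent of $(S,T)$. It follows that $d_{TV}(H,HD_v)>0.3$. By Lemma~\ref{lem:tv},
$s>k/(4\theta^2)\ge\min\{n,k/\eps^2\}/6400$.
\end{proof}

\paragraph{Upper Bound.} We now show that the residual of the sketch itself is a good estimate. The
following lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
Let $A\in\R^{n\times d}$ and let $S$ be an $(\eps,\delta)$-OSE. With probability at least
$1-60\delta$,
\[
\|SA(I-P)\|_F^2=(1\pm\eps)\|A(I-P)\|_F^2
\]
for all orthogonal projections $P$ of rank at most $k$. In that case $\tau(SA)=(1\pm\eps)\tau(A)$.
\end{lemma}

\begin{proof}
Let $Z\in\R^{d\times(k+1)}$ have i.i.d.\ $N(0,1)$ entries, independent of $S$, and let
\[
p(S)=\Pr\nolimits_Z[\,S\text{ does not $\eps$-embed the column space of }AZ\,].
\]
This column space has dimension at most $k+1$, so $\E p(S)\le\delta$. By Markov's inequality,
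$p(S)<1/60$ with probability at least $1-60\delta$. Fix such an $S$, and then fix any $P$.

The matrix $PZ$ has $k+1$ columns and rank at most $k$. Choose a unit vector $y$ with $PZy=0$, as a
measurable function of $PZ$ alone, and put
\[
x=Zy=(I-P)Zy.
\]
Since $(I-P)Z$ is independent of $PZ$, and hence of $y$, we have $x\sim N(0,I-P)$. Thus
\[
\E\|Ax\|^2=\|A(I-P)\|_F^2\qquad\text{and}\qquad\E\|SAx\|^2=\|SA(I-P)\|_F^2 .
\]
Since $Ax$ lies in the column space of $AZ$, each of the quadratic forms
\[
\|SAx\|^2-(1+\eps)\|Ax\|^2\qquad\text{and}\qquad(1-\eps)\|Ax\|^2-\|SAx\|^2
\]
is positive with probability at most $p(S)<1/60$. By Lemma~\ref{lem:quadratic}, neither has positive
expectation. This is the first claim. The second follows by minimizing over $P$ in~\eqref{eqn:tau}.
\end{proof}

\begin{theorem}\label{thm:upper}
There are random matrices $S\in\R^{O(k/\eps^2)\times n}$ and $T\in\R^{d\times O(k/\eps^2)}$ such that,
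for each $A\in\R^{n\times d}$, with probability at least $0.99$,
\[
\|A-A_k\|_F^2\le\|SAT-[SAT]_k\|_F^2\le(1+\eps)\|A-A_k\|_F^2 .
\]
Forming $SAT$ takes $O(\nnz(A))+\poly(k/\eps)$ arithmetic operations.
\end{theorem}

\begin{proof}
Let $\gamma=\eps/20$. Using Lemma~\ref{lem:ose}, draw four independent $(\gamma,1/24000)$-OSEs:
\textsc{CountSketch} matrices $S_2$ and $T_2^\top$ with $O(k^2/\eps^2)$ rows, and Gaussian matrices
$S_1$ and $T_1^\top$ with $O(k/\eps^2)$ rows. Apply Lemma~\ref{lem:main} to each step of
\[
A\ \to\ S_2A\ \to\ S_2AT_2\ \to\ S_1S_2AT_2\ \to\ S_1S_2AT_2T_1,
\]
transposing for the multiplications on the right. With probability at least
$1-4\cdot60/24000=0.99$,
\[
(1-\gamma)^4\tau(A)\le\tau(S_1S_2AT_2T_1)\le(1+\gamma)^4\tau(A).
\]
As $(\frac{1+\gamma}{1-\gamma})^4\le e^{\eps/2}\le1+\eps$, we may take $S=(1-\gamma)^{-2}S_1S_2$ and
$T=T_2T_1$. For the running time, each nonzero entry of $A$ contributes to a single entry of
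$S_2AT_2$, and the remaining products involve only matrices of size $\poly(k/\eps)$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove the $\Theta(k^2/\eps^4)$ bound for
$n,d\ge k/\eps^2$. If $n$ or $d$ is smaller, we leave that side unsketched, and the bounds still
match. Lemma~\ref{lem:main} applies to any OSE, so it also covers the sparse choices of $S$ and $T$
in~\cite{LLW24}, namely \textsc{CountSketch} alone and OSNAP~\cite{NN13}.

\paragraph{General Linear Sketches.} The proof of the main theorem is complete. Although we did not
need it, the intermediate bound~\cite[Theorem 3.3]{LLW24} follows from the same hard inputs, after
one truncation of the kind used in~\cite{LW16}.

\begin{theorem}
Let $\eps\le1/80$ and $n\ge k/\eps^2$, and let $L:\R^{n\times d}\to\R^m$ be a random linear map. If
for each $A$ an algorithm given $L$ and $L(A)$ outputs $(1\pm\eps)\|A-A_k\|_F$ with probability at
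least $2/3$, then $m=\Omega(k^2/\eps^2)$.
\end{theorem}

\begin{proof}
Choose $\theta\le40\eps\le1/2$ as in the proof of Theorem~\ref{thm:lower}. By that proof and
averaging, for some fixed $L$ the sketches of the inputs~\eqref{eqn:hard} have total variation
distance more than $0.3$. We show that this is impossible if $m\le kr/(2200\theta^2)$.

Restrict $L$ to the first $r$ columns and orthonormalize its measurements, discarding redundant ones.
We may then assume that $L(X)=\sqrt n\sum_{j\le r}L_jXe_j$ with $\sum_jL_jL_j^\top=I_m$. Put
$L_v=\sum_jv_jL_j$ and $M_v=L_vL_v^\top$, so that $0\preceq M_v\preceq I$ and $\E\tr M_v=m/r$. The
first sketch is $N(0,I)$, and given $v$ the second is $N(0,I-\theta M_v)$.

Call $v$ \emph{good} if $\tr M_v\le100m/r$. This has probability at least $0.99$ and implies
$2\theta^2\tr M_v\le k/11$. The quadratic form $w\mapsto\tr(M_vM_w)$ is positive semidefinite with
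trace $\tr M_v$, so it is a convex combination of forms $(\tr M_v)\langle u,w\rangle^2$ with $\|u\|=1$.
For a good $v$ and a uniformly random unit vector $w$, we obtain
\[
\E_w\det(I-\theta^2M_vM_w)^{-1/2}\le\E_we^{\theta^2\tr(M_vM_w)}
\le\E e^{\theta^2(\tr M_v)\rho^2}\le\E(1-\rho^2)^{-\theta^2\tr M_v}\le1.1 .
\]
The four steps use $(1-z)^{-1/2}\le e^z$ on $[0,1/2]$, convexity, $e^z\le(1-z)^{-1}$ on $[0,1)$,
and~\eqref{eqn:beta}. Now condition the second sketch on $v$ being good. By~\eqref{eqn:det}, its
density relative to $N(0,I)$ has second moment at most $1.1/0.99=10/9$. The distance between the
original sketches is therefore at most $\frac12\sqrt{1/9}+0.01<0.3$, a contradiction.
\end{proof}

\end{document}
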